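\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}}
\begin{document}

\title{Stabilizing every eigenstate of interacting bosons in an optical lattice via time-delayed feedback control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a weak measurement of the centre of mass, fed back as a uniform force after a fixed delay, can stabilize any single eigenstate of interacting bosons in a one-dimensional optical lattice. For ideal detection the fidelity can be brought arbitrarily close to one, from every initial state, at every filling, and for almost all interaction strengths and site potentials. The target is selected by the value of the delay alone. Replacing the delay by a linear filter gives any mixture of eigenstates, with an explicit error bound that holds for arbitrarily long times. At fillings of one or more we prove that Markovian feedback with one-body operators cannot achieve this. For hard-core bosons, all eigenstates are reached in a time polynomial in the system size.
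\end{abstract}

\maketitle

\textit{Introduction.}---
Quantum gases in optical lattices are so well isolated that they cannot get rid of entropy by themselves. Preparing a chosen many-body state and holding it therefore calls for engineered dissipation. Individual excited eigenstates are attractive targets, because they are the subject of the eigenstate thermalization hypothesis (ETH)~\cite{Rigol}. They are also demanding ones, because an ordinary bath does not single them out.

Wu and Eckardt~\cite{WE} proposed to generate the dissipation by Markovian feedback~\cite{Wiseman,WM}: a density pattern is measured by homodyne detection, and the lattice is accelerated in response to the instantaneous signal. They found high ground-state fidelities for weak interactions and, at integer filling, also for strong ones. Excited eigenstates were stabilized only for non-interacting atoms that all occupy the same orbital. The interactions then had to be ramped up, which ceased to be adiabatic at higher energies. The same loop can mimic a thermal bath, but its lowest temperature is nonzero once the atoms interact~\cite{WE2}.

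Here we remove these restrictions by giving the loop a memory. We keep one density measurement and one inertial force, and we delay the signal. We prove that a suitable delay stabilizes \emph{any} eigenstate of the generic Bose-Hubbard chain with a fidelity as close to one as desired, and that a linear filter stabilizes any mixture of eigenstates. Designing the loop requires only the energy levels. Neither the eigenvectors nor a real-time estimate of the state are needed.

Feedback in lattices has also been studied for dynamical steady states~\cite{Young} and for band insulators~\cite{Zhao}. Numerically optimized and learned controllers have lowered the energy of small Bose-Hubbard chains~\cite{Bayes,Nie}. Rigorous stabilization results are known when the target is an eigenstate of the measured operator~\cite{MvH,FT}, or when the feedback operator can be chosen freely~\cite{TV,Vill}. For the present targets, both options require many-body operators. Energy-selective dissipation has been designed with auxiliary quantum systems~\cite{DCL,Tian}. Our starting point is the idea behind cold damping~\cite{Courty,Rossi}, that the phase of the loop decides whether a transition is cooled or heated. We show that one number can set this phase for all transitions out of a many-body eigenstate at once.

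\textit{Model.}---
Consider $N$ bosons on $M\ge2$ sites with open ends,
\begin{equation}\label{BH}
H=-J\sum_{l=1}^{M-1}(a_l^\dag a_{l+1}+{\rm h.c.})+\sum_{l=1}^M\Big[\frac U2n_l(n_l-1)+v_ln_l\Big],
\end{equation}
with $J>0$ and $\hbar=1$. The Hilbert space has dimension $D=\binom{N+M-1}{N}$, and the eigenstates are denoted by $|E_n\rangle$. We measure $c=\sqrt\gamma X$, where $X=\sum_l(l-\frac{M+1}2)n_l$ is proportional to the centre of mass. At detection efficiency $\eta$ the signal reads $I_{\rm hom}=2\sqrt\gamma\,\Tr(X\rho_c)+\eta^{-1/2}dW/dt$, with $W$ a Wiener process. The feedback is a uniform force, described by the term $u(t)X$ with
\begin{equation}\label{u}
u(t)=\sqrt\gamma\int_0^\tau h(s)\,I_{\rm hom}(t-s)\,ds .
\end{equation}
The response $h$ is real and bounded, it vanishes outside $[0,\tau]$, and $I_{\rm hom}=0$ for $t<0$. The conditioned state obeys the stochastic master equation (SME)~\cite{WM}
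\begin{equation}\label{SME}
d\rho_c=-i[H+uX,\rho_c]dt+{\cal D}[c]\rho_c\,dt+\sqrt\eta\,{\cal H}[c]\rho_c\,dW,
\end{equation}
where ${\cal D}[c]\rho=c\rho c^\dag-\frac12\{c^\dag c,\rho\}$ and ${\cal H}[c]\rho=c\rho+\rho c^\dag-\Tr[(c+c^\dag)\rho]\rho$. All results concern the average $\rho(t)$ of $\rho_c$ over the outcomes, without postselection. For a pure target $|E_k\rangle$ we use the fidelity $f=\sqrt{\langle E_k|\rho|E_k\rangle}$.

\textit{Transition rates for weak measurement.}---
Write $X=\sum_{\omega\in\Omega}X_\omega$, where $X_\omega$ changes the energy by $\omega$. The set $\Omega$ consists of zero and all frequencies with $X_\omega\neq0$, and $\delta$ is the smallest distance between two of its elements. For small $\gamma$ the loop acts like a bath with the generator $\gamma{\cal L}_\eta$ of Davies form~\cite{Davies},
\begin{align}
{\cal L}_\eta&=\sum_{\omega\in\Omega}\Big(r(\omega){\cal D}[X_\omega]-i\,\ell(\omega)[X_\omega^\dag X_\omega,\,\cdot\,]\Big),\label{L}\\
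r(\omega)&=|1-i\hat h(\omega)|^2+\frac{1-\eta}{\eta}|\hat h(\omega)|^2.\label{r}
\end{align}
Here $\hat h(\omega)=\int h(s)e^{i\omega s}ds$, and the real numbers $\ell(\omega)$ only shift the levels. At $\eta=1$ these are the rates of Markovian feedback with the collapse operator $c-iF$ and $F=\sqrt\gamma\int h(s)e^{iHs}Xe^{-iHs}ds$. The atoms' own evolution thus turns the force into a many-body operator.

Since the loop has memory, Eq.~\eqref{L} is an approximation, and we need to control it at arbitrarily late times. Let $\tau\ge4\pi/\delta$ and define
\begin{equation}
\Lambda=2\|X\|^2(1+\|h\|_1)^2/\eta,\qquad \|h\|_1=\int|h(s)|ds .
\end{equation}
Suppose that a state $\sigma$ commutes with $H$ and obeys ${\cal L}_1\sigma=0$. Suppose also that $e^{T{\cal L}_1}$ reduces the trace norm of every traceless Hermitian operator by at least one half. We prove in the Supplementary Material (SM) that the exact dynamics~\eqref{SME} then satisfies
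\begin{equation}\label{bound}
\|\rho(t)-\sigma\|_1\le4\cdot2^{-\gamma(t-\tau)/T}+6\gamma\tau\Lambda^2T+2(1-\eta)\Lambda T
\end{equation}
for all initial states and all $t\ge\tau$. In particular, the error is at most $\epsilon$ if $\gamma=\epsilon/(18\tau\Lambda^2T)$, $1-\eta\le\epsilon/(6\Lambda T)$, and $t\ge\tau+(T/\gamma)\log_2(12/\epsilon)$.

\textit{Feedback scheme for arbitrary eigenstates.}---
It is instructive to start with one atom in a symmetric double well, at $\eta=1$. A pure delay of unit gain has $\hat h(\omega)=e^{i\omega\tau}$, and the only transition frequency is $2J$. For $e^{2iJ\tau}=-i$ we get $r(2J)=0$ and $r(-2J)=4$, so the atom ends up in the ground state. For $e^{2iJ\tau}=+i$ it ends up in the excited state.

To make the eigenstate $|E_k\rangle$ of a larger system dark, we need
\begin{equation}\label{cond}
e^{i(E_m-E_k)\tau}\simeq-i\quad\text{for all } m\ne k .
\end{equation}
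These are $D-1$ conditions on one number. For $U=0$ they are in general contradictory, since the many-body frequencies are sums of single-particle ones. Interactions remove such relations. We prove in the SM that for every $N$, $M$ and $J>0$, and for all $(U,v)$ outside a set of measure zero,
\begin{enumerate}
\item[(i)] $\sum_n\nu_nE_n\ne0$ for every nonzero integer vector $\nu$ with $\sum_n\nu_n=0$;
\item[(ii)] $w\equiv\min_{n\ne m}|X_{nm}|^2>0$, where $X_{nm}=\langle E_n|X|E_m\rangle$;
\item[(iii)] if $N\ge\max(M,3)$, no $|E_n\rangle$ is an eigenvector of a nonzero traceless one-body operator, Hermitian or not.
\end{enumerate}
We call such parameters generic. By (i), all transition frequencies are distinct. The populations under ${\cal L}_1$ then obey a rate equation, with the rate $R_{nm}=|X_{nm}|^2r(E_n-E_m)$ from $m$ to $n$. Whenever
\begin{equation}\label{Doeblin}
R_{nm}\ge2wp_n\quad(n\ne m)
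\end{equation}
holds for some probability distribution $p$, the steady state is unique and diagonal, and one can take $T=w^{-1}\ln(4\sqrt D)$ (see SM). This leads to our main result.

\emph{Result 1. Let the parameters be generic and $\eta=1$. For every eigenstate $|E_k\rangle$ and every $\epsilon>0$ there is a delay $\tau$ with the following property. If $h$ is a sufficiently short nonnegative pulse of unit area ending at $s=\tau$, and $\gamma$ is sufficiently small, then $1-f^2\le\epsilon$ at all sufficiently late times, uniformly in the initial state.}

To prove it, recall Kronecker's theorem~\cite{HW}: if real numbers $\omega_m$ are linearly independent over the rationals, the phases $e^{i\omega_m\tau}$ come arbitrarily close to any prescribed values, for arbitrarily large $\tau$. By (i) it applies to $\omega_m=E_m-E_k$. Given $0<\theta\le1/2$, we can therefore choose $\tau\ge4\pi/\delta$ and the pulse width such that $|\hat h(\omega_m)+i|\le\theta$ for all $m\neq k$. Using $\hat h(-\omega)=\hat h(\omega)^*$, we find
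\begin{equation}
R_{mk}\le\theta^2|X_{mk}|^2,\qquad R_{km}\ge(2-\theta)^2w\ge2w .
\end{equation}
Hence Eq.~\eqref{Doeblin} holds with $p_n=\delta_{nk}$, whatever the rates among the other states are. Balancing the flows into and out of $|E_k\rangle$ shows that the steady state of ${\cal L}_1$ has weight at most $\theta^2\|X\|^2/(2w)$ outside the target. Equation~\eqref{bound}, with $\Lambda=8\|X\|^2$, now gives
\begin{equation}
1-f^2\le\frac{\theta^2\|X\|^2}{2w}+2\cdot2^{-\gamma(t-\tau)/T}+3\gamma\tau\Lambda^2T .
\end{equation}
Choosing first $\theta$, then $\gamma$, and then $t$ completes the proof.

The clean chain of Ref.~\cite{WE} is covered by continuity. Generic parameters exist arbitrarily close to $v=0$ and to any given $U$. After an arbitrarily small static detuning, every nondegenerate eigenstate of the clean chain can thus be prepared to any precision. This includes its ground state, at every filling and interaction strength.

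\textit{Feedback scheme for arbitrary ensembles.}---
The delay supplied by Kronecker's theorem can be extremely long. A shaped response avoids this search and also gives mixed targets.

\emph{Result 2. Let the parameters be generic, and let $\sigma=\sum_np_n|E_n\rangle\langle E_n|$ be any state that commutes with $H$. There is a response with $\tau=4\pi/\delta$ and $\|h\|_1\le\sqrt2D$ for which Eq.~\eqref{bound} holds with $T=w^{-1}\ln(4\sqrt D)$.}

We prescribe
\begin{equation}\label{g}
\hat h(E_n-E_m)=i\,\frac{\sqrt{p_n}-\sqrt{p_m}}{\sqrt{p_n}+\sqrt{p_m}}\qquad(n\ne m),
\end{equation}
reading the fraction as zero if $p_n=p_m=0$. A real response with these values and the stated bounds is constructed in the SM. It gives $R_{nm}=4|X_{nm}|^2p_n/(\sqrt{p_n}+\sqrt{p_m})^2$, or $R_{nm}=|X_{nm}|^2$ if both weights vanish. These rates obey detailed balance, $R_{nm}p_m=R_{mn}p_n$. They also obey Eq.~\eqref{Doeblin}, because $(\sqrt{p_n}+\sqrt{p_m})^2\le2$. This proves the result.

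Single eigenstates, microcanonical shells and Gibbs states are all special cases. The temperature floor found in Ref.~\cite{WE2} disappears.

\textit{Comparison with Markovian feedback.}---
One may ask whether better patterns, or more of them, would make the memory unnecessary. Consider any number of Markovian channels with traceless Hermitian one-body operators $c_j$ and $F_j$, as in the clean-chain scheme of Ref.~\cite{WE}. With $A_j=c_j-iF_j$, the master equation is~\cite{Wiseman} $\dot\rho=-i[H,\rho]+{\cal L}'\rho$, where
\begin{equation}
{\cal L}'\rho=\sum_j\Big({\cal D}[A_j]\rho-\frac i2[\{c_j,F_j\},\rho]\Big).
\end{equation}

\emph{Result 3. For generic parameters and $N\ge\max(M,3)$ there is an $\epsilon_0>0$ such that every steady state of every such scheme, with not all $A_j$ zero, has $1-f^2\ge\epsilon_0$ for every eigenstate.}

Let $P=|E_k\rangle\langle E_k|$. By (iii) and compactness there is a $\mu>0$ such that $\|(1-P)A|E_k\rangle\|^2\ge\mu\|A\|^2$ for all $k$ and all traceless one-body $A$. Put $a=\sum_j\|A_j\|^2$. Then $\Tr(P{\cal L}'P)\le-\mu a$. Moreover, ${\cal L}'$ has norm at most $4a$, since $\|c_j\|,\|F_j\|\le\|A_j\|$. As $P$ commutes with $H$, a steady state obeys
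\begin{equation}
0=\Tr(P{\cal L}'\rho)\le-\mu a+4a\|\rho-P\|_1 .
\end{equation}
With $\|\rho-P\|_1\le2\sqrt{1-f^2}$ we obtain $\epsilon_0=\mu^2/64$, independently of the number and strength of the channels.

\textit{Hard-core bosons.}---
At finite $U$ we have no useful lower bounds on $\delta$ and $w$. Relative to the width of the spectrum, $\delta$ is at most of order $D^{-2}$, so the above protocols are suited to small systems. In the hard-core limit this obstacle disappears. The atoms then map to free fermions, and each set $S$ of $N$ orbitals defines an eigenstate $|S\rangle$ of the clean chain.

\emph{Result 4. For hard-core bosons and $0<\epsilon<1$ there is a potential with $|v_l|=O(\epsilon J/M^7)$ with the following property. For each of the $\binom MN$ states $|S\rangle$, a suitable response brings every initial state to within $\epsilon$ of $|S\rangle\langle S|$ in trace norm and keeps it there. The quantities $\|h\|_1$, $J\tau$, $J/\gamma$ and the preparation time in units of $1/J$ are polynomial in $M$ and $1/\epsilon$. An inverse-polynomial value of $1-\eta$ is tolerated.}

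The filter now addresses only the $M(M-1)$ single-particle frequencies. It blocks all jumps out of $S$ and enhances the reverse ones. The proof is given in the SM. Our exponents are large and have not been optimized: they rule out an exponential cost, but they are not practical estimates.

\textit{Imperfect detection efficiency.}---
According to Eq.~\eqref{bound}, losses add an error linear in $1-\eta$. For weak measurement no filter can improve on this order. Since $r(\pm\omega)=1+|\hat h(\omega)|^2/\eta\pm2\,{\rm Im}\,\hat h(\omega)$ and $1+|\hat h|^2/\eta\ge2|\hat h|/\sqrt\eta$, we have
\begin{equation}
\frac{r(\omega)}{r(-\omega)}\ge\frac{1-\sqrt\eta}{1+\sqrt\eta}.
\end{equation}
This is the ratio familiar from cold damping of an oscillator. For generic parameters, the steady populations of ${\cal L}_\eta$ obey $p_k\sum_{m\ne k}R_{mk}\le(1-p_k)\sum_{m\ne k}R_{km}$. Combining the two inequalities gives $f^2\le(1+\sqrt\eta)/2$ for $\gamma\to0$. The prefactor $\Lambda T$ in Eq.~\eqref{bound} grows with the system, so the demands on the detector do as well.

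\textit{Experimental implementation.}---
The measurement is of the type proposed in Ref.~\cite{WE}, with a linear probe profile. The force is produced by displacing the lattice by $d_L\zeta(t)$ with $md_L^2\ddot\zeta=u$, where $d_L$ is the lattice constant and $m$ the atomic mass.

The filters of Results 2 and 4 have two practical features (see SM). Any known latency of the electronics can be absorbed into $h$. In addition, one can impose $\int h\,ds=\int sh\,ds=0$ at the price of constant factors in $\tau$ and $\|h\|_1$. Then $\zeta$ is itself a moving average of the signal over a finite window, and its variance stays bounded. The random walk of the lattice, which was reduced by postselection in Ref.~\cite{WE}, does not occur.

\textit{Conclusion.}---
A single density measurement and a delayed inertial force suffice to stabilize every eigenstate of the generic Bose-Hubbard chain, and a linear filter extends this to all stationary ensembles. In small systems this would allow ETH to be tested state by state, by comparing an eigenstate with a microcanonical shell prepared by the same loop. It remains open whether low-lying states at finite $U$ can be reached with polynomial resources, and how short the response can be made if only local observables have to be accurate.

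\begin{thebibliography}{99}
\bibitem{Rigol} M. Rigol, V. Dunjko, and M. Olshanii, Nature \textbf{452}, 854 (2008).
\bibitem{WE} L.-N. Wu and A. Eckardt, Phys. Rev. Research \textbf{4}, L022045 (2022); arXiv:2106.03883.
\bibitem{Wiseman} H. M. Wiseman, Phys. Rev. A \textbf{49}, 2133 (1994).
\bibitem{WM} H. M. Wiseman and G. J. Milburn, \emph{Quantum Measurement and Control} (Cambridge University Press, 2009).
\bibitem{WE2} L.-N. Wu and A. Eckardt, SciPost Phys. \textbf{13}, 059 (2022); arXiv:2203.15670.
\bibitem{Young} J. T. Young, A. V. Gorshkov, and I. B. Spielman, arXiv:2106.09744.
\bibitem{Zhao} W. Zhao, L.-N. Wu, F. Petiziol, and A. Eckardt, \emph{Feedback cooling of fermionic atoms in optical lattices}, arXiv preprint (2025).
\bibitem{Bayes} Y. Wu, J. Yao, and P. Zhang, Front. Phys. \textbf{18}, 61301 (2023).
\bibitem{Nie} X. Nie, T. Zhang, and L. Chen, arXiv:2606.13005.
\bibitem{MvH} M. Mirrahimi and R. van Handel, SIAM J. Control Optim. \textbf{46}, 445 (2007).
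\bibitem{FT} L. Franceschetti and F. Ticozzi, arXiv:2603.06370.
\bibitem{TV} F. Ticozzi and L. Viola, Automatica \textbf{45}, 2002 (2009).
\bibitem{Vill} A. Villanueva and L. P. Garc\'ia-Pintos, arXiv:2512.15412.
\bibitem{DCL} Z. Ding, C.-F. Chen, and L. Lin, Phys. Rev. Research \textbf{6}, 033147 (2024).
\bibitem{Tian} M. Tian, Z. Bi, T. Iadecola, and B. Gadway, arXiv:2604.18542.
\bibitem{Courty} J.-M. Courty, A. Heidmann, and M. Pinard, Eur. Phys. J. D \textbf{17}, 399 (2001).
\bibitem{Rossi} M. Rossi, D. Mason, J. Chen, Y. Tsaturyan, and A. Schliesser, Nature \textbf{563}, 53 (2018).
\bibitem{Davies} E. B. Davies, Commun. Math. Phys. \textbf{39}, 91 (1974).
\bibitem{HW} G. H. Hardy and E. M. Wright, \emph{An Introduction to the Theory of Numbers} (Oxford University Press), Ch.~23.
\bibitem{NR} F. Nathan and M. S. Rudner, Phys. Rev. B \textbf{102}, 115109 (2020).
\bibitem{Bohr} H. Bohr, Prace Mat.-Fiz. \textbf{43}, 273 (1935).
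\bibitem{Boscain} U. Boscain, J.-P. Gauthier, F. Rossi, and M. Sigalotti, Commun. Math. Phys. \textbf{333}, 1225 (2015).
\bibitem{LSR} Z. Leghtas, A. Sarlette, and P. Rouchon, J. Phys. B \textbf{44}, 154017 (2011).
\bibitem{Lee} W. Lee, S. Pilatowsky-Cameo, and S. Choi, arXiv:2609.26885.
\bibitem{MV} H. L. Montgomery and R. C. Vaughan, J. London Math. Soc. (2) \textbf{8}, 73 (1974).
\end{thebibliography}

\clearpage
\onecolumngrid
\begin{center}\textbf{\large Supplementary Material}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Error bound for weak measurement}

Here we derive Eqs.~\eqref{L}, \eqref{r} and \eqref{bound}. The strategy of first bounding the speed of the evolution follows the treatment of Gaussian baths by Nathan and Rudner~\cite{NR}. We work in the interaction picture, with $X(t)=\sum_\omega e^{i\omega t}X_\omega$. Norms of superoperators are those induced by the trace norm on Hermitian operators. Both ${\cal C}_t=-i[X(t),\cdot\,]$ and ${\cal A}_t=\{X(t),\cdot\,\}$ preserve Hermiticity and have norm at most $2\|X\|$.

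\emph{Linear equation.} We use the linear form of the SME~\cite{WM}. Let $dB=\sqrt\eta\,I_{\rm hom}dt$, and let $\mathbb E$ be the average with $B$ distributed as a standard Wiener process. Then $\rho(t)=\mathbb E\varrho(t)$, where
\begin{equation}\label{lin}
d\varrho=\Big[u(t){\cal C}_t+\frac\gamma2{\cal C}_t^2\Big]\varrho\,dt+\sqrt{\eta\gamma}\,{\cal A}_t\varrho\,dB,\qquad
u(t)=\sqrt{\gamma/\eta}\int_0^th(t-t')\,dB(t').
\end{equation}
The propagator $\Phi(t,s)$ of this equation is positive, and it preserves the trace on average, given the record up to time $s$. Splitting into positive and negative parts gives
\begin{equation}\label{contr}
\mathbb E\|\Phi(t,s)Y\|_1\le\mathbb E\|Y\|_1
\end{equation}
for every Hermitian $Y$ that depends only on this record. Consequently, if fixed Hermiticity-preserving superoperators are inserted into the evolution at given times, the averaged trace norm is at most the product of their norms.

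Let $G(t)=\Phi(t,s){\cal S}\varrho(s)$ contain one such insertion. The choice ${\cal S}=1$ gives $\varrho(t)$. By Gaussian integration by parts, $\mathbb E[u(t)G(t)]$ is the derivative of $\mathbb EG(t)$ at $\alpha=0$ under the shift $dB(t')\to dB(t')+\alpha\sqrt{\gamma/\eta}\,h(t-t')dt'$. At time $s'$ this shift adds $\alpha\gamma{\cal K}(t,s')$ to the generator in Eq.~\eqref{lin}, where
\begin{equation}
{\cal K}(t,s')=h(t-s'){\cal A}_{s'}+\frac1\eta\int_0^{s'}h(t-t')h(s'-t')\,dt'\;{\cal C}_{s'} .
\end{equation}
This kernel vanishes for $t-s'>\tau$ and obeys
\begin{equation}\label{Kn}
\int_0^t\|{\cal K}(t,s')\|ds'\le2\|X\|\Big(\|h\|_1+\frac{\|h\|_1^2}{2\eta}\Big).
\end{equation}
The Dyson series in $\alpha$ converges by Eq.~\eqref{contr}. Thus $\mathbb E[u(t)G(t)]$ equals $\gamma$ times the integral over $s'$ of $\mathbb EG(t)$ with ${\cal K}(t,s')$ inserted at $s'$. Averaging Eq.~\eqref{lin} and using Eq.~\eqref{Kn}, we obtain the speed limit
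\begin{equation}\label{speed}
\Big\|\frac d{dt}\mathbb EG(t)\Big\|_1\le2\gamma\|X\|^2\Big(1+2\|h\|_1+\frac{\|h\|_1^2}\eta\Big)\|{\cal S}\|\le\gamma\Lambda\|{\cal S}\| .
\end{equation}

\emph{Removing the memory.} For ${\cal S}=1$ the same identity gives the exact equation
\begin{equation}
\dot\rho(t)=\frac\gamma2{\cal C}_t^2\rho(t)+\gamma\,{\cal C}_t\int_0^t\mathbb E\big[\Phi(t,s){\cal K}(t,s)\varrho(s)\big]ds .
\end{equation}
By Eq.~\eqref{speed}, the integrand differs from ${\cal K}(t,s)\rho(s)$ by at most $\gamma\Lambda\tau\|{\cal K}(t,s)\|$. The latter differs from ${\cal K}(t,s)\rho(t)$ by at most the same amount. Hence
\begin{equation}\label{red}
\dot\rho=\gamma{\cal R}_t\rho+e(t),\qquad{\cal R}_t=\tfrac12{\cal C}_t^2+{\cal C}_t\int_0^t{\cal K}(t,s)ds,\qquad\|{\cal R}_t\|\le\Lambda,\qquad\|e(t)\|_1\le2\gamma^2\Lambda^2\tau .
\end{equation}
For $t\ge\tau$, introduce $\kappa(s)=\int_0^\infty h(s')h(s+s')ds'$. Then ${\cal R}_t\rho=-[X(t),Z(t)\rho-\rho Z(t)^\dag]$, with
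\begin{equation}
Z(t)=\sum_\omega z(\omega)e^{i\omega t}X_\omega,\qquad z(\omega)=\frac12+\int_0^\tau\Big[ih(s)+\frac{\kappa(s)}\eta\Big]e^{-i\omega s}ds .
\end{equation}
We use this formula to extend ${\cal R}_t$ to all real $t$, which preserves its norm bound. Its time average is Eq.~\eqref{L}, with $\ell={\rm Im}\,z$ and $r=2\,{\rm Re}\,z=1+2\,{\rm Im}\,\hat h+|\hat h|^2/\eta$. This is Eq.~\eqref{r}. The estimates above also give $\|{\cal L}_\eta\|,\|{\cal L}_1\|\le\Lambda$ and $\|{\cal L}_\eta-{\cal L}_1\|\le(1-\eta)\Lambda$.

\emph{Removing the oscillations.} Bohr's inequality~\cite{Bohr} states that a trigonometric polynomial whose frequencies all have modulus at least $\delta$ has a zero-mean primitive bounded by $\pi/(2\delta)$ times its own supremum. It applies to $\Tr[O({\cal R}_t-{\cal L}_\eta)Y]$ for all Hermitian $O$ and $Y$. The zero-mean primitive ${\cal M}_t$ of ${\cal R}_t-{\cal L}_\eta$ therefore obeys $\|{\cal M}_t\|\le\pi\Lambda/\delta\le\Lambda\tau/4$. For $y=\rho-\gamma{\cal M}_t\rho-\sigma$, Eq.~\eqref{red} becomes
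\begin{equation}
\dot y=\gamma{\cal L}_1y+\big[\gamma^2{\cal L}_1{\cal M}_t\rho-\gamma{\cal M}_t\dot\rho+e+\gamma({\cal L}_\eta-{\cal L}_1)\rho\big].
\end{equation}
The bracket is traceless and Hermitian, with norm at most $\frac52\gamma^2\Lambda^2\tau+\gamma(1-\eta)\Lambda$. On such operators $e^{s{\cal L}_1}$ has norm at most $2^{-\lfloor s/T\rfloor}$, and the integral of this function over $s\ge0$ is $2T$. Integrating from time $\tau$ gives
\begin{equation}
\|\rho(t)-\sigma\|_1\le4\cdot2^{-\gamma(t-\tau)/T}+\tfrac12\gamma\Lambda\tau+5\gamma\tau\Lambda^2T+2(1-\eta)\Lambda T .
\end{equation}
Finally, $\|e^{T{\cal L}_1}-1\|\le\Lambda T$ implies $\Lambda T\ge1/2$, which yields Eq.~\eqref{bound}. Since $\sigma$ commutes with $H$, the bound holds in the Schr\"odinger picture as well. If $\sigma$ and $T$ refer to ${\cal L}_\eta$ instead of ${\cal L}_1$, the same proof gives the bound without its last term.

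\section{Absence of resonances in the generic chain}

Following eigenvalues around crossings to prove rational independence is an idea of Boscain \emph{et al.}~\cite{Boscain}, and permutations of levels by adiabatic sweeps appear in Ref.~\cite{LSR}. Absence of resonances was recently shown for generic local spin Hamiltonians~\cite{Lee}. We need it for the much smaller family~\eqref{BH}, so we give a direct proof.

Allow $(J,U,v)$ to be complex. The parameters with simple spectrum form a connected open set, the complement of the zeros of the discriminant. Continuing the eigenvalues around closed loops in this set generates a group $\cal G$ of permutations. We show that $\cal G$ contains all permutations.

\emph{Elementary loops.} For $J=0$ and $U=1$ the eigenvalues are the Fock energies $\sum_l[v_ln_l+n_l(n_l-1)/2]$. They are single valued on the connected set of complex $v$ where they are distinct, so we use Fock states as labels. Fix a bond $(l,l+1)$ and an integer $j$. Take a real $v$ with $v_{l+1}-v_l=j$ that is otherwise generic. Two Fock states can then be degenerate only if they differ by a transfer of atoms across this bond. As a function of $y=n_l-n_{l+1}$, their energy is $(y-j)^2/4$ plus a constant. The degeneracies are therefore isolated doublets $y\leftrightarrow2j-y$.

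Sweep $v_l$ over a short real interval around this point. At $J=0$ each doublet crosses once, and there are no other crossings. For small $J>0$ the two members are coupled at order $J^b$, with $b=|y-j|$. The coefficient is nonzero, because exactly one path of $b$ hops connects them. Every crossing is thus avoided.

Now switch on a small $J$, sweep, switch $J$ off, and return at $J=0$ along a complex detour. This loop gives an element $\pi_{l,j}\in\cal G$. It exchanges $y$ and $2j-y$ whenever both states exist, and it fixes all other Fock states.

\emph{The group.} Call two labels equivalent if they are equal or if their transposition lies in $\cal G$. This is an equivalence relation, and $\cal G$ permutes its classes. Consider the states with all atoms on the bond $(l,l+1)$, which have $y=N,N-2,\dots,-N$. The element $\pi_{l,N-1}$ exchanges $y=N$ and $y=N-2$ and moves nothing else. These two states thus lie in one class $K$.

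Suppose that $K$ contains $y=N,\dots,N-2b+2$, with $2\le b\le N$. The element $\pi_{l,N-b}$ maps $N-2$ to $N-2b+2$, so it preserves $K$. It also maps $N$ to $N-2b$, which therefore lies in $K$. By induction $K$ contains all states on this bond, and for $M=2$ we are done.

For $M\ge3$, it follows that all states with the $N$ atoms on a single site belong to the same class $K$. Each $\pi_{l,j}$ fixes such a state on a third site, so it preserves $K$. Every single hop $y\to y-2$ is carried out by $\pi_{l,y-1}$, and single hops connect all Fock states. Hence $K$ contains every label, and $\cal G$ is the full symmetric group.

\emph{Consequences.} Let $Q$ be a polynomial in the labelled eigenvalues $E_n$ and the entries of the projectors $P_n=\prod_{m\ne n}(H-E_m)/(E_n-E_m)$. If $Q$ vanishes identically, then so do all its relabelled versions, by analytic continuation. Otherwise none of them does. Their product is then a nonzero rational function of $(J,U,v)$, being symmetric in the eigenvalues, and its real zeros have measure zero. The functions used below are homogeneous in $(J,U,v)$, so this also holds at each fixed $J>0$.

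For (i), suppose that $\sum_n\nu_nE_n$ vanishes identically. Subtracting the version with $n$ and $m$ exchanged gives $(\nu_n-\nu_m)(E_n-E_m)=0$. All $\nu_n$ are therefore equal, and hence zero. As there are only countably many integer vectors, (i) holds almost everywhere.

For (ii), take $Q=\Tr(P_nXP_mX)$, which equals $|X_{nm}|^2$ for real parameters. It is nonzero for some pair $n\ne m$, because $[H,X]\ne0$. Hence it is nonzero for all pairs almost everywhere.

\section{Absence of one-body dark states}

For (iii), let $B_a$ be a basis of the traceless one-body operators, and take for $Q$ the Gram determinant of $\Tr[P_nB_a^\dag(1-P_n)B_b]$. For real parameters it vanishes exactly when $|E_n\rangle$ violates (iii). By the previous section it suffices to find one eigenstate, at one parameter value with simple spectrum, that obeys (iii).

Choose rationally independent $v_1<\dots<v_M$ and a small $J>0$, so that the many-body spectrum at $U=0$ is simple. Let $|{\bf n}\rangle$ be a Fock state of the real orbitals $\phi_k$, with all $n_k\ge1$. For $M=2$ we also require $n_1\ge2$. This is possible for $N\ge\max(M,3)$. For small $U$ the corresponding eigenstate is $\psi=|{\bf n}\rangle+U\psi_1+O(U^2)$.

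Suppose that $A\psi=a\psi$ along a sequence $U\to0$, with $A$ traceless, one-body and of norm one. Let $z_k$ be the diagonal elements of $A$ in the orbital basis. Since all orbitals are occupied, the off-diagonal elements map $|{\bf n}\rangle$ to mutually orthogonal nonzero states. They must therefore be $O(U)$, and $a=z\cdot{\bf n}+O(U)$.

Let $|{\bf m}\rangle$ arise from $|{\bf n}\rangle$ by moving two atoms from orbitals $k,k'\ne q$ into $q$. Then $\langle{\bf m}|A|{\bf n}\rangle=0$, and projecting $A\psi=a\psi$ on $|{\bf m}\rangle$ gives
\begin{equation}\label{zz}
(2z_q-z_k-z_{k'})\langle{\bf m}|\psi_1\rangle=O(U).
\end{equation}
Here $\langle{\bf m}|\psi_1\rangle$ is a nonzero multiple of $O_{kk'q}=\sum_l\phi_k(l)\phi_{k'}(l)\phi_q(l)^2$.

For $M=2$ we have $O_{112}>0$, so $z_1-z_2=O(U)$. For $M\ge3$ we use that, to leading order in $J$, $\phi_k(l)$ is the product of $J/(v_j-v_k)$ over the sites $j$ from $k$ (excluded) to $l$ (included). The overlap $O_{q-1,q+1,q}$ has a single leading term, of order $J^2$, from site $q$. The overlap $O_{123}$ has two leading terms, of order $J^3$, from sites 2 and 3, and both are positive. Up to $O(U)$, Eq.~\eqref{zz} thus forces $z_k$ to be linear in $k$, with $z_1+z_2=2z_3$, and hence constant.

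In both cases tracelessness gives $A=O(U)$, contradicting $\|A\|=1$. So $\psi$ obeys (iii) for all sufficiently small $U\ne0$.

\section{Relaxation time and construction of the filter}

Assume (i) and Eq.~\eqref{Doeblin}. Under ${\cal L}_1$, the populations decouple from the coherences. Their generator is the sum of a reset to $p$ at rate $2w$ and another rate matrix with nonnegative rates. A population vector with zero sum therefore shrinks in the 1-norm at least as $e^{-2ws}$.

Each coherence $|E_n\rangle\langle E_m|$ evolves separately. It decays at a rate no smaller than the mean of the two escape rates, which is at least $w(2-p_n-p_m)\ge w$. Passing through the Hilbert-Schmidt norm, we get $\|e^{s{\cal L}_1}Y\|_1\le(1+\sqrt D)e^{-ws}\|Y\|_1$ for traceless Hermitian $Y$. Thus $T=w^{-1}\ln(4\sqrt D)$ suffices.

Next we construct $h$ with prescribed values $\hat h(\omega)=b_\omega$ on $\Omega$, where $b_{-\omega}=b_\omega^*$, $b_0=0$ and $|b_\omega|\le1$. The Montgomery-Vaughan inequality~\cite{MV} states that, for frequencies separated by at least $\delta$,
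\begin{equation}
\int_0^\tau\Big|\sum_\omega\beta_\omega e^{-i\omega s}\Big|^2ds\ge\Big(\tau-\frac{2\pi}\delta\Big)\sum_\omega|\beta_\omega|^2 .
\end{equation}
For $\tau=4\pi/\delta$, the matrix $\Gamma_{\omega\omega'}=\int_0^\tau e^{i(\omega-\omega')s}ds$ therefore obeys $\Gamma\ge\tau/2$. On $[0,\tau]$ we set
\begin{equation}\label{filter}
h(s)={\rm Re}\sum_{\omega\in\Omega}(\Gamma^{-1}b)_\omega\,e^{-i\omega s}.
\end{equation}
The sum has the prescribed transform on $\Omega$, and so does its real part, because $b_{-\omega}=b_\omega^*$. Furthermore, $\|h\|_1^2\le\tau\,b^\dag\Gamma^{-1}b\le2(|\Omega|-1)$. For Result 2 this gives $\|h\|_1\le\sqrt2D$.

A latency $\tau_0$ is absorbed by interpolating $b_\omega e^{-i\omega\tau_0}$ and shifting the result by $\tau_0$. To remove the drift, let $\chi$ be the box function of unit area on $[0,4/\delta]$. It obeys $|\hat\chi(\omega)|\le1/2$ for $|\omega|\ge\delta$. Interpolate $b_\omega/[1-\hat\chi(\omega)]^2$ at the nonzero frequencies, and apply the map $h\mapsto h-\chi*h$ twice. This restores the values $b_\omega$ and creates a double zero of $\hat h$ at the origin, so the second primitive of $h$ has compact support. The bound on $\|h\|_1$ grows by a factor of 16, and $\tau$ grows by $8/\delta$.

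\section{Polynomial preparation time for hard-core bosons}

Let $L=M+1$ and $0<N<M$. Below, $C$ denotes absolute constants. After a Jordan-Wigner transformation, $H=\sum_k\lambda_kd_k^\dag d_k$ and $X=\sum_{kq}x_{kq}d_k^\dag d_q$. For $v=0$,
\begin{equation}
\lambda_k^0=-2J\cos\frac{\pi k}L,\qquad\phi_k(l)=\sqrt{\frac2L}\sin\frac{\pi kl}L ,
\end{equation}
and the level spacings are at least $\Delta=12J/L^2$. The double commutator of the hopping matrix with the position matrix is $2J^2(|M\rangle\langle M|-|1\rangle\langle1|)$. For odd $k-q$ this gives $(\lambda_k^0-\lambda_q^0)^2|x_{kq}|=4J^2\phi_k(1)\phi_q(1)$, and hence $|x_{kq}|\ge2/L^3$.

\emph{Separating the frequencies.} Draw the $v_l$ independently and uniformly from $[-\bar v,\bar v]$, where $\bar v=c_0\epsilon J/L^7$ and $c_0$ is a small absolute constant. By nondegenerate perturbation theory, each orbital changes by at most $C\bar v/\Delta$ in norm, and
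\begin{equation}\label{pert}
\Big|\lambda_k-\lambda_k^0-\sum_lv_l\phi_k(l)^2\Big|\le C\bar v^2/\Delta .
\end{equation}
For small $c_0$, each projector $|S\rangle\langle S|$ thus changes by at most $\epsilon/2$ in trace norm, and $|x_{kq}|\ge1/L^3$ remains true for odd $k-q$.

We must keep the combinations $\lambda_k-\lambda_q-\lambda_{k'}+\lambda_{q'}=\nu\cdot\lambda$ with $\nu\ne0$ away from zero. There are at most $M^4$ of them. Put $\delta_0=\bar v/(8L^5)$ and $\nu_k^+=(\nu_k+\nu_{L-k})/2$.

If $\nu^+=0$, then $\lambda_{L-k}^0=-\lambda_k^0$ gives $\nu\cdot\lambda^0=2\sum_{k<L/2}\nu_k\lambda_k^0$, with $\sum_{k<L/2}|\nu_k|\le2$. This is a nonzero integer multiple of the difference of two distinct levels. Hence $|\nu\cdot\lambda|\ge\Delta-4\bar v\ge\delta_0$.

If $\nu^+\ne0$, the first-order shift is $\sum_lv_l\beta_l$, with $\beta_l=-L^{-1}\sum_k\nu_k^+e^{2\pi ikl/L}$. Parseval's identity gives $\sum_l\beta_l^2\ge1/(4L)$, so $|\beta_l|\ge1/(2L)$ for some $l$. Conditioning on the other $v_{l'}$, we find that $|\nu\cdot\lambda^0+\sum_lv_l\beta_l|<2\delta_0$ has probability at most $4\delta_0L/\bar v=1/(2L^4)$. The second-order remainder from Eq.~\eqref{pert} is below $\delta_0$ for small $c_0$.

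By the union bound, with probability at least $1/2$ all single-particle frequencies are separated from each other and from zero by at least $\delta_0$. We fix such a potential. It does not depend on $S$.

\emph{Relaxation.} Now $X_\omega=x_{kq}d_k^\dag d_q$ for $\omega=\lambda_k-\lambda_q\ne0$, and $X_0$ is diagonal in the orbital occupations. We use Eq.~\eqref{filter} with $\tau=4\pi/\delta_0$ and
\begin{equation}
\hat h(\lambda_k-\lambda_q)=i\,[1_S(k)-1_S(q)],
\end{equation}
where $1_S$ is the indicator function of $S$. Then $\|h\|_1\le\sqrt2M$. Under ${\cal L}_1$, the occupations perform a classical exclusion process. A jump $q\to k$ has rate zero if it leaves $S$, rate $4|x_{kq}|^2$ if it enters $S$, and rate $|x_{kq}|^2$ otherwise. The target is stationary, and the number of atoms outside $S$ never increases. The total jump rate is at most $4\sum_{kq}|x_{kq}|^2\le L^3$.

Any other configuration has an atom in some $q\notin S$ and a hole in some $k\in S$. If $k-q$ is odd, the jump $q\to k$ has rate at least $L^{-6}$. Otherwise pick an orbital $j$ of the opposite parity. If $j$ is empty, use $q\to j$ followed by $j\to k$. If it is occupied, use the same two jumps in the reverse order. Neither jump leaves $S$, so both have rate at least $L^{-6}$.

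Generate the process by jump attempts at the constant rate $L^3$. Two consecutive attempts then reduce the number of atoms outside $S$ with probability at least $L^{-18}$. The mean time to reach the target is thus at most $2NL^{15}\le2L^{16}$. By Markov's inequality, at $T=32L^{16}$ the target population is at least $15/16$ for every initial state. Every state is then within trace distance $\|\cdot\|_1\le1/2$ of the target. A traceless Hermitian operator is a multiple of the difference of two states with orthogonal supports, so $e^{T{\cal L}_1}$ halves its trace norm.

Equation~\eqref{bound} therefore applies with
\begin{equation}
J\tau=O(M^{12}/\epsilon),\qquad\Lambda=O(M^6/\eta),\qquad T=O(M^{16}).
\end{equation}
Choosing $\gamma$, $\eta$ and $t$ as described below Eq.~\eqref{bound}, with $\epsilon/2$ in place of $\epsilon$, proves Result 4.

\end{document}
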